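\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\mubar}{\overline\mu}
\newcommand{\short}{\mathrm{short}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title{Topology of Hamiltonian quotients of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
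We study the geometric quotient of a compact connected symplectic manifold by a Hamiltonian action of any compact connected Lie group, in any complexity. We build it from products of polytopes with reduced spaces, in a pattern governed by the second Betti number of the reduced spaces. This determines exactly when Karshon and Tolman's description of complexity one torus quotients is valid. In complexity one it is valid for every group.
\end{abstract}

\maketitle

\section{Introduction}

Karshon and Tolman \cite{KT} proved that the quotient of a compact connected symplectic manifold by a Hamiltonian torus action of complexity one is the product of the momentum polytope with a closed surface, the surface being collapsed to a point over certain faces. If these faces make up the boundary, the quotient is a sphere. The aim of this paper is to remove both hypotheses, that the group is abelian and that the complexity is one, and to find the exact condition that replaces them.

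Related results come from two directions. In toric topology, following the examples of Buchstaber and Terzi\'c \cite{BT}, Ayzenberg and Masuda \cite{AM} proved a homological sphere theorem for equivariantly formal actions of complexity one, and Ayzenberg and Gorchakov \cite{AG}, extending work of Styrt, characterized the torus actions whose quotients are manifolds. In algebraic geometry, Goresky and MacPherson \cite{GM} assembled the quotient of a projective variety by a compact torus from its GIT quotients. S\"uss \cite{Su} deduced that the quotient is the join of a sphere with $X$ if the GIT quotients are all isomorphic to $X$ over the interior of the polytope and are points over the boundary. Recently, Sergeev and Malygin \cite{SM} built a model of the quotient from the Chow quotient. All of these works concern tori. The last three use an action of the complexified torus, which a symplectic manifold need not have.

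Let a compact connected group $G$ act on a compact connected symplectic manifold $M$ with momentum polytope $\Delta$, and let $b(\beta)$ be the second Betti number of the reduced space at $\beta$. We show that $M/G\to\Delta$ is a fibre bundle over each level set of $b$. Moreover, $\Delta$ can be cut into polytopes $P$ over each of which $M/G$ is a product $P\times X$, with identifications exactly over those boundary points where $b$ drops. It follows that \emph{the description of Karshon and Tolman holds if and only if $b$ takes at most one non-zero value}. This condition is automatic in complexity one, and more generally when the generic reduced spaces have second Betti number one.

As in Sjamaar's work on convexity \cite{Sj1}, we replace $M$ locally by algebraic varieties. The guiding idea, that contracting a curve lowers the Picard number, is familiar from the variation of GIT quotients \cite{DH,Th}. The local pictures are patched by a theorem of Siebenmann \cite{Si} and by an estimate on lifts of line segments.

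\section{Background and main result}

Throughout, $G$ is a compact connected Lie group, $T$ is a maximal torus, and $\ft^*_+$ is a closed Weyl chamber. An invariant inner product identifies the duals of subalgebras of $\fg$ with subspaces of $\fg^*$. We fix a compact connected symplectic $G$ manifold $M$ with an equivariant momentum map $\mu\colon M\to\fg^*$. The \textbf{orbital momentum map}
$$\mubar\colon M/G\to\ft^*_+$$
takes an orbit to the point where its momentum image meets the chamber. Let $\Delta$ be its image and $d=\dim\Delta$. For $\beta\in\Delta$, put
$$M_\beta=\mubar^{-1}(\beta)=\mu^{-1}(\beta)/G_\beta,\qquad b(\beta)=\dim H^2(M_\beta;\R).$$
As in \cite{KT}, $\beta$ is \textbf{short} if the reduced space $M_\beta$ is a point, and $\Delta_\short$ is the set of short points. We write $P^\circ$ and $\partial P$ for the relative interior and boundary of a polytope $P$. A map is \emph{over} a subset of $\Delta$ if it respects the given maps to that subset.

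\medskip\noindent\textbf{The convexity package and the complexity.}

\begin{Theorem}[\cite{Ki,Sj1,Kn}]\label{convexity}
The set $\Delta$ is a convex polytope, and $\mubar\colon M/G\to\Delta$ is an open map with connected fibres.
\end{Theorem}

Let $\tau$ be the open face of $\ft^*_+$ that contains $\Delta^\circ$, and let $G_\tau$ be the stabilizer of its points. By \cite{LMTW}, the \textbf{principal cross-section} $\mu^{-1}(\tau)$ is a connected symplectic manifold on which $[G_\tau,G_\tau]$ acts trivially, and $\mu^{-1}(\tau)/T$ is open and dense in $M/G$. The \textbf{complexity} $k$ of $M$ is that of the $T$ action on this manifold. Thus $\dim M/G=d+2k$, and for $\beta$ in a dense subset of $\Delta$ the space $M_\beta$ is a $2k$ dimensional symplectic orbifold.

\medskip\noindent\textbf{Local normal form and charts.}

Let $p\in M$ with $\beta=\mu(p)\in\ft^*_+$, and put $L=G_\beta$ and $H=G_p$. The local normal form theorem \cite{GS,Ma} provides a unitary representation $V$ of $H$ with the following property. Define $\Phi\colon V\to\fh^*$ by $\langle\Phi(v),\zeta\rangle=-i\langle\zeta v,v\rangle$, and let
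$$Z=\{(\xi,v)\in\fl^*\times V\mid \xi|_\fh=\Phi(v)\}.$$
Then a neighbourhood of $G\cdot p$ is equivariantly diffeomorphic to a neighbourhood of the central orbit in $G\times_HZ$, with
$$\mu([g,\xi,v])=g\cdot(\beta+\xi).$$
So a neighbourhood of $y=G\cdot p$ in $M/G$ is identified with a neighbourhood of the vertex in $Q=Z/H$. We call this a \textbf{chart centred at $y$}. In it $\mubar=\beta+\rho$, where $\rho([\xi,v])$ is the point at which $L\cdot\xi$ meets the chamber of $L$ containing $\ft^*_+$. We take charts so small that a point with momentum value $\beta+a\in\ft^*_+$ has the form $[g,\xi,v]$ with $g\in L$ and $g\cdot\xi=a$, and that $G_{\beta+a}=L_a$.

The \textbf{scaling} $s\cdot[\xi,v]=[s\xi,\sqrt s\,v]$, for $s\ge0$, multiplies $\rho$ by $s$. Since $\mubar$ is open, $\rho(Q)$ is the cone generated by $\Delta-\beta$. Put $Q_a=\rho^{-1}(a)$. By the Kempf--Ness theorem \cite{KN,Sch}, the contractible space $Q_0=\Phi^{-1}(0)/H$ is the affine variety $V\git H_\C$. The quotient map $V\to V\git H_\C$ therefore induces a map
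$$\pi\colon Q\to Q_0,$$
whose restriction to $Q_a$ we denote by $\pi_a$. The map $(\rho,\pi)\colon Q\to\ft^*\times Q_0$ is proper, because it respects scalings and only the vertex is sent to $(0,\pi(0))$.

We will need some cohomology classes. Write $Q_a=N_a/L_a$, where $N_a$ is the set of $[g,\xi,v]\in L\times_HZ$ with $g\cdot\xi=a$. If $\zeta\in\fh$ and $\zeta v=0$, then $\langle\Phi(v),\zeta\rangle=0$. Hence
\begin{equation}\label{annihilate}
a\text{ annihilates the Lie algebra of the stabilizer of every point of }N_a.
\end{equation}
Call an integral weight $\kappa$ \textbf{adapted} to $a$ if it lies in every rational subspace of $\ft^*$ that contains $a$. Such a $\kappa$ is a character of $L_a$. Let $N$ be an $L_a$ space with finitely many orbit types whose stabilizers are annihilated by $a$. Annihilating a stabilizer is a rational condition, so some multiple $n\kappa$ is trivial on all stabilizers and defines a line bundle on $N/L_a$. Let $c(\kappa)\in H^2(N/L_a;\R)$ be $1/n$ times its Chern class. This class is natural in $N$.

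\begin{Lemma}\label{local}
Let $a\in\rho(Q)$ be non-zero.
\begin{enumerate}
\item The map $\pi_a\colon Q_a\to Q_0$ is onto.
\item The space $Q_a$ is homeomorphic to an irreducible unirational variety with finite fundamental group. This variety is projective if $Q_0$ is a point.
\item If $\pi_a$ is not injective, then $c(\kappa)\ne0$ in $H^2(Q_a;\R)$ for some $\kappa$ adapted to $a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $O$ be the flag variety $L\cdot a$. In Proposition~\ref{git} we identify $Q_a$ with a good quotient $Y=U\git H_\C$ of a Zariski open set $U\subset O\times V$, in such a way that $\pi_a$ is a projective morphism and a non-zero multiple of some $c(\kappa)$ is the Chern class of a relatively ample line bundle. In particular $Y$ is irreducible, normal and unirational.

A regular function on $Y$ is integral over $\C[V]^H$, because $\pi_a$ is projective. Its pullback to $U$ therefore extends to the normal variety $O\times V$, and so lies in $\C[V]^H$. Thus $(\pi_a)_*\mathcal O_Y=\mathcal O_{Q_0}$, and $\pi_a$ is onto with connected fibres. If it is not injective, some fibre contains a complete curve, on which the ample bundle has positive degree. This proves (1) and (3).

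The image of $\pi_1(U)$ in $\pi_1(Y)$ has finite index. Indeed, over some Zariski open set $Y'$ the map $U\to Y$ is a fibre bundle whose fibre has finitely many components, and $\pi_1(Y')\to\pi_1(Y)$ is onto by normality. Since $O\times V$ is smooth and simply connected, $\pi_1(U)$ is normally generated by small loops around the divisors in the complement of $U$. Take such a loop on an algebraic curve that meets the divisor transversally at a general point. The map from the punctured curve to $Y$ extends over the puncture, because its composition with the proper map $\pi_a$ does. So the loop is contractible in $Y$. Hence $\pi_1(Y)$ is finite.
\end{proof}

\medskip\noindent\textbf{The second Betti number of the reduced spaces.}

A map $E\to B$ is a \textbf{topological submersion} if every point of $E$ has a neighbourhood that is homeomorphic, over $B$, to the product of an open subset of $B$ with an open subset of the fibre. We use the following case of a theorem of Siebenmann \cite[Corollary~6.14]{Si}.\footnote{See also \cite[\S4]{Ka}, where the base is Euclidean. That case implies the one stated here, by pulling back under local retractions onto the polyhedron.}

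\begin{Theorem}\label{siebenmann}
A proper topological submersion from a metrizable space to a polyhedron, whose fibres are connected and locally homeomorphic to irreducible complex algebraic varieties, is a locally trivial fibre bundle.
\end{Theorem}

The reduced spaces are locally homeomorphic to the varieties $Q_0$, so they are allowed as fibres.

\begin{Lemma}\label{semicontinuity}
For each $\beta\in\Delta$ there is an $\epsilon>0$ such that the following hold whenever $\beta+a\in\Delta$ and $0<|a|<\epsilon$.
\begin{enumerate}
\item The function $b$ is constant on the segment $\beta+(0,1]a$.
\item We have $b(\beta+a)\ge b(\beta)$, with equality if and only if $\pi_a$ is bijective in every chart centred at a point of $M_\beta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $\epsilon$ so that the preimage of the $\epsilon$ ball about $\beta$ is covered by finitely many charts centred in $M_\beta$. Put
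$$E=\mubar^{-1}(\beta+[0,1]a),\qquad E'=E\smallsetminus M_\beta .$$
In each chart, scaling identifies $\rho^{-1}((0,1]a)$ with $(0,1]\times Q_a$. So $E'\to(0,1]$ is a proper topological submersion, and $E'\cong(0,1]\times M_{\beta+a}$ by Theorem~\ref{siebenmann}. This proves (1).

Let $j\colon E'\to E$ be the inclusion, and let $\mathcal H^q$ be the restriction of $R^qj_*\R$ to $M_\beta$. The sets $\mubar^{-1}(\beta+[0,t)a)$ form a neighbourhood basis of the compact set $M_\beta$ in $E$, and their intersections with $E'$ are homotopy equivalent to $E'$. So there is a spectral sequence
$$H^p(M_\beta;\mathcal H^q)\Longrightarrow H^{p+q}(E';\R)=H^{p+q}(M_{\beta+a};\R).$$
In a chart centred at $y\in M_\beta$, put $n([\xi,v])=|\xi|+|v|^2$. The sets $\{n<s\}$ form a neighbourhood basis of $y$. For small $s$ they meet $E'$ in
$$\{(t,x)\in(0,\infty)\times Q_a\mid t\,n(x)<s\},$$
whose projection to $Q_a$ is a homotopy equivalence. Hence the stalk $\mathcal H^q_y$ is $H^q(Q_a;\R)$. By Lemma~\ref{local}(2), $\mathcal H^0=\R$ and $\mathcal H^1=0$. We obtain an exact sequence
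$$0\to H^2(M_\beta;\R)\to H^2(E';\R)\to H^0(M_\beta;\mathcal H^2),$$
which gives the inequality.

If every $\pi_a$ is bijective, then every $Q_a$ is homeomorphic to the contractible space $Q_0$. So $\mathcal H^2=0$, and equality holds. Suppose instead that $\pi_a$ is not bijective in a chart centred at $y$, and take $\kappa$ from Lemma~\ref{local}(3). We have $E'=N/L_a$ with $N=\mu^{-1}(\beta+(0,1]a)$. By \eqref{annihilate}, applied in our finitely many charts, $a$ annihilates all stabilizers in $N$. So $c(\kappa)$ is defined on the whole of $E'$. Its germ at $y$ is the non-zero class $c(\kappa)\in H^2(Q_a;\R)$. Hence it does not come from $H^2(M_\beta;\R)$, and the inequality is strict.
\end{proof}

\begin{Proposition}\label{bundle}
The function $b$ is lower semicontinuous, and it is constant on the open simplices of some triangulation of $\Delta$. Over each level set of $b$, the map $\mubar$ is a locally trivial fibre bundle.
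\end{Proposition}

\begin{proof}
By Lemma~\ref{semicontinuity}, $b$ is lower semicontinuous, and near each point it is constant on the open rays issuing from that point. A function with the latter property on a compact polyhedron takes finitely many values. This follows by compactness and induction on the dimension, passing to the boundary of a small cubical neighbourhood of each point. Each set $\{b\le m\}$ is compact and is a cone near each of its points, so it is a polyhedron. These finitely many polyhedra can be triangulated simultaneously \cite[Chapters 1--2]{RS}.

Let $S$ be a level set of $b$, let $\beta\in S$, and take a chart centred at $y\in M_\beta$. Put $B=\{a\mid \beta+a\in S,\ |a|<\epsilon\}$. By Lemma~\ref{semicontinuity}(2), the proper map $(\rho,\pi)$ restricts to a bijection, and hence to a homeomorphism, $\rho^{-1}(B)\to B\times Q_0$. So $\mubar$ is a topological submersion over $S$, and Theorem~\ref{siebenmann} applies.
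\end{proof}

\begin{Lemma}\label{short}
The set $\Delta_\short$ is the zero set of $b$, and it is a union of faces of $\Delta$. If $\beta$ is short, then $M_{\beta+a}\cong Q_a$ for all small $a\in\Delta-\beta$.
\end{Lemma}

\begin{proof}
Sjamaar proved that the reduced symplectic form defines a non-zero class in $H^2(M_\beta;\R)$ whenever the compact, possibly singular, space $M_\beta$ has positive dimension \cite[\S\S7--8]{Sj2}. So $\Delta_\short=\{b=0\}$, which is closed.

Let $\beta$ be short. Then $Q_0$ is a point, that is, $\Phi^{-1}(0)=\{0\}$, and $\rho$ is proper. So a single chart contains both $M_{\beta+a}$ and all of $Q_a$ for small $a$. This gives the last claim.

Now suppose that $\beta\pm a\in\Delta$. Since $a$ and $-a$ lie in one chamber of $L$, they are fixed by $L$, and $Q_{\pm a}=\Phi^{-1}(\pm a|_\fh)/H$. Both sets are non-empty. If $a|_\fh\neq0$, then Theorem~\ref{convexity}, applied to the identity component of $H$ acting on $\mathbb P(V)$, gives a vector $v\ne0$ with $\Phi(v)=0$, a contradiction. So $a|_\fh=0$, and $\beta+ta$ is short for all small $t$. Thus the short points of any open segment in $\Delta$ form an open and closed subset of it. Hence a face is short as soon as one of its interior points is.
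\end{proof}

\medskip\noindent\textbf{Products over closed polytopes.}

A trivialization over the interior of a polytope need not extend to the boundary. To construct one that does, we use the following lemma, which is proved in Appendix~\ref{app:lift}. Distances in $M/G$ refer to a fixed invariant Riemannian metric on $M$.

\begin{Lemma}\label{lift}
Let $P\subset\Delta$ be a convex polytope of positive dimension. There are finitely many hyperplanes in its affine span, called walls, and a constant $C$ with the following property. Let $\delta$ be the minimum of $1$ and the distance to the walls. For the segments $[\lambda,\lambda']\subset P^\circ$ that miss the walls, there are homeomorphisms $S_{\lambda,\lambda'}\colon M_\lambda\to M_{\lambda'}$ that depend continuously on the segment, compose when a segment is subdivided, and move each point by at most $C\int_{[\lambda,\lambda']}\delta^{-1/2}$.
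\end{Lemma}

\begin{Proposition}\label{extend}
Let $P\subset\Delta$ be a convex polytope such that $b$ is constant on $P^\circ$, and let $X$ be the reduced space at a point of $P^\circ$. Then there is a continuous surjection $f\colon P\times X\to\mubar^{-1}(P)$ over $P$ that is a homeomorphism over
$$P_+=\{\beta\in P\mid b(\beta)=b_2(X)\}.$$
\end{Proposition}

\begin{proof}
By semicontinuity, $P_+$ is open in $P$. It contains $P^\circ$, so it is contractible. By Proposition~\ref{bundle}, $\mubar$ has a trivialization over $P_+$, which gives homeomorphisms $\Theta_{\lambda,\lambda'}\colon M_\lambda\to M_{\lambda'}$. We may assume that $P_+\ne P$. The plan is to move along rays, using $\Theta$ to cross the walls and $S$ elsewhere.

Let $r$ be the distance to $P\smallsetminus P_+$, and let $D$ be the diameter of $P$. Choose a function $e\colon P\to[0,1]$ with Lipschitz constant $1/(2D)$, positive exactly on $P_+$, with this property: if $\lambda\in P_+$ and $\lambda',\lambda''\in P$ are within $De(\lambda)$ of $\lambda$, then they lie in $P_+$, and $\Theta_{\lambda',\lambda''}$ moves points by at most $r(\lambda)$. To obtain $e$, let $e_0(\lambda)\le1$ be the supremum of the values that work at $\lambda$, and put $e_0=0$ off $P_+$. By uniform continuity on compact sets, $e_0$ is locally bounded away from zero on $P_+$. Take $e(\lambda)=\frac12\inf_{\lambda'}(e_0(\lambda')+|\lambda-\lambda'|/D)$. Note that $e\le r/(2D)$.

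Fix $o\in P^\circ$ on no wall, and identify $X$ with $M_o$. For $x\in\partial P$ put $\gamma_x(t)=o+t(x-o)$. For each wall, let $h$ be the affine function that vanishes on it and has $h(o)=1$, and form the number $1/\max(1,1-h(x))$. This is the time at which $\gamma_x$ meets the wall, or $1$ if it does not. List these numbers, together with the number $1$, as $t_1\le\dots\le t_m=1$. They depend continuously on $x$, and $\delta(\gamma_x(t))$ is at least a positive constant times $\min_j|t-t_j|$. Hence
\begin{equation}\label{holder}
\text{along }\gamma_x(I),\text{ the maps }S\text{ move points by at most }C|I|^{1/2}
\end{equation}
for every interval $I$ on which they are defined. Here and below, $C$ denotes constants that are independent of $x$.

Put $e_j=e(\gamma_x(t_j))$ and
$$s_0^+=0,\qquad s_j^+=\min(1,t_j+e_j),\qquad s_j^-=\max(s_{j-1}^+,t_j-e_j).$$
By the Lipschitz condition, $0\le s_1^-\le s_1^+\le\dots\le s_m^-\le s_m^+=1$. For $\gamma_x(t)\in P_+$, define a homeomorphism $\phi_{x,t}\colon X\to M_{\gamma_x(t)}$ by following $\gamma_x$ from time $0$ to time $t$, using $\Theta$ on the intervals $[s_j^-,s_j^+]$ and $S$ on the gaps between them. This makes sense: a gap of positive length is mapped into $P^\circ$ and misses the walls, except at time $1$ when $x\notin P_+$. The map $\phi_{x,t}$ depends continuously on $(x,t)$; where a gap shrinks to a point, this follows from \eqref{holder}.

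We claim that, for $t\le t'$ with $\gamma_x(t')\in P_+$,
\begin{equation}\label{cauchy}
\dist(\phi_{x,t}(z),\phi_{x,t'}(z))\le C\big((1-t)^{1/2}+r(x)\big).
\end{equation}
The gaps are handled by \eqref{holder}. The interval $[s_j^-,s_j^+]$ contributes at most $r_j=r(\gamma_x(t_j))$, and contributes only if $t\le t_j+e_j$. In that case
$$r_j\le r(x)+D(1-t_j)\le r(x)+D(1-t)+r_j/2,$$
which proves the claim.

For $x\notin P_+$, \eqref{cauchy} shows that $\phi_{x,t}$ has a uniform limit $\phi_{x,1}$. The inequality then holds for all $t\le t'\le1$, and shows that the extended family is continuous at such points $(x,1)$. So $f(\gamma_x(t),z)=\phi_{x,t}(z)$ defines a continuous map on $P\times X$. Over $P_+$ it is a proper bijection, hence a homeomorphism. Finally, scaling in charts shows that $\mubar^{-1}(P^\circ)$ is dense in $\mubar^{-1}(P)$, so $f$ is onto.
\end{proof}

Here is the main theorem.

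\begin{Theorem}\label{main}
Let a compact connected Lie group $G$ act on a compact connected symplectic manifold $M$ with an equivariant momentum map. Let $\Delta$ be the momentum polytope, $d$ its dimension, and $b(\beta)$ the second Betti number of the reduced space at $\beta$.
\begin{enumerate}[label=(\alph*)]
\item The map $M/G\to\Delta$ is a fibre bundle over each level set of $b$, and $\Delta$ has a triangulation on whose open simplices $b$ is constant.
\item Let $P\subset\Delta$ be a convex polytope such that $b$ is constant on $P^\circ$, and let $X$ be the reduced space at a point of $P^\circ$. Then $\mubar^{-1}(P)$ is homeomorphic over $P$ to a quotient of $P\times X$, in which identifications occur in $\{\beta\}\times X$ exactly when $b(\beta)<b_2(X)$.
\item The function $b$ takes at most one non-zero value if and only if there exist a space $X$ and a homeomorphism
$$M/G\to(\Delta\times X)/\!\!\sim$$
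over $\Delta$, where $\sim$ collapses $\{\beta\}\times X$ to a point for each $\beta\in\Delta_\short$ and makes no other identifications. In this case:
\begin{itemize}
\item[(i)] If $\emptyset\ne\Delta_\short\ne\Delta$, then $X$ is homeomorphic to a unirational projective variety with finite fundamental group.
\item[(ii)] If $\Delta_\short=\partial\Delta$, then $M/G$ is homeomorphic to the join $S^{d-1}*X$.
\end{itemize}
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (a) is Proposition~\ref{bundle}. The map $f$ of Proposition~\ref{extend} is a continuous surjection of compact Hausdorff spaces, so it is a quotient map. If $\beta\in P\smallsetminus P_+$, then $b(\beta)<b_2(X)$ by semicontinuity, so the surjection $\{\beta\}\times X\to M_\beta$ cannot be injective. This proves (b).

If a homeomorphism as in (c) exists, every reduced space is a point or a copy of $X$, so $b$ has at most one non-zero value. Conversely, assume this condition on $b$. By Lemma~\ref{short}, either all points are short or no point of $\Delta^\circ$ is. In both cases $b$ is constant on $\Delta^\circ$, and (b) with $P=\Delta$ gives the homeomorphism. Claim (i) follows from Lemmas~\ref{short} and~\ref{local}(2). Claim (ii) holds because $\Delta$ is a cone on the sphere $\partial\Delta$.
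\end{proof}

\begin{Remark}
Parts (a) and (b) describe every quotient $M/G$: it is obtained by successively attaching finitely many products $\sigma\times X_\sigma$ along $\partial\sigma\times X_\sigma$, where $\sigma$ is a simplex and $X_\sigma$ is a reduced space. In the algebraic model of \cite{GM}, the attaching maps $X_\sigma\to M_\beta$ are independent of $\beta$ along each open face. We only obtain a continuous family of such maps, and we do not know whether it can always be made constant.
\end{Remark}

For tori, the second part of the next corollary contains the main theorem of \cite{KT}.

\begin{Corollary}\label{one}
\begin{enumerate}
\item If $b\le1$ on a dense subset of $\Delta$, then $M/G\cong(\Delta\times X)/\!\!\sim$ as in Theorem~\ref{main}(c).
\item For any $G$, if the complexity is one, then $M/G\cong(\Delta\times\Sigma)/\!\!\sim$ for a closed connected oriented surface $\Sigma$. If $\Delta_\short\ne\emptyset$, then $\Sigma=S^2$. For $d\ge1$, the quotient is a sphere if and only if $\Delta_\short=\partial\Delta$.
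\end{enumerate}
\end{Corollary}

\begin{proof}
In (1), semicontinuity gives $b\le1$ everywhere. In complexity one, the generic reduced spaces are closed connected oriented surfaces, so (1) applies. Claims (i) and (ii) of Theorem~\ref{main} give $\Sigma=S^2$ and $S^{d-1}*S^2=S^{d+2}$. If some point of $\partial\Delta$ is not short, then $M/G$ contains an open set that is a manifold with non-empty boundary, so it is not a sphere.
\end{proof}

\medskip\noindent\textbf{Isotropy weights; quotients that are manifolds.}

Call a chart \textbf{abelian} if $[L,L]$ acts trivially on $L\times_HZ$. This holds if $G$ is a torus. By the properties of the principal cross-section, it also holds if $\beta\in\Delta^\circ$. In such a chart we may replace $L$ by the torus $L/[L,L]$. Then $H$ acts diagonally on $V=\C^n$ with \textbf{isotropy weights} $\eta_1,\dots,\eta_n$, and $\Phi(v)=\sum|v_j|^2\eta_j$. A \emph{relation} is a vector $c\in\R^n$ with $\sum c_j\eta_j=0$. A non-zero relation is \emph{minimal} if its support is minimal, and \emph{mixed} if it has entries of both signs.

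\begin{Lemma}\label{weights}
In an abelian chart, all the maps $\pi_a$ are bijective if and only if no minimal relation is mixed.
\end{Lemma}

\begin{proof}
By Lemma~\ref{local}(1), the condition on the maps $\pi_a$ says that $\Phi$ and the invariant monomials together separate the $H$ orbits in $V$. Let $c$ be a mixed minimal relation with support $J$. No non-constant monomial on $\C^J$ is invariant. So points $v,v'\in\C^J$ with $|v_j|^2-|v'_j|^2=c_j$ are not separated.

Now assume that no minimal relation is mixed. Every relation is a sum of minimal relations whose non-zero entries have the same signs as its own. So the positive and negative parts of a relation are relations. Suppose that $v$ and $v'$ are not separated. Then $c_j=|v_j|^2-|v'_j|^2$ is a relation. If it had a positive entry, there would be a non-constant invariant monomial in the variables with $c_j>0$, and its absolute value would be larger at $v$ than at $v'$. By symmetry, $c=0$. An invariant Laurent monomial $z^{m^+}/z^{m^-}$ in the non-vanishing coordinates becomes a quotient of invariant monomials on multiplying above and below by a suitable power of $z^{m^-}$. So it agrees at $v$ and $v'$. Hence $v'\in H\cdot v$.
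\end{proof}

\begin{Corollary}\label{torus}
If $G$ is a torus, then $M/G\cong(\Delta\times X)/\!\!\sim$ as in Theorem~\ref{main}(c) if and only if, at each point of $M$, the isotropy weights either lie in an open half-space or have no mixed minimal relation.
\end{Corollary}

\begin{proof}
The weights lie in an open half-space exactly when $\Phi^{-1}(0)=\{0\}$, that is, at the points over $\Delta_\short$. By Lemmas~\ref{semicontinuity} and~\ref{weights}, the condition therefore says that $b$ is locally constant on $\Delta\smallsetminus\Delta_\short$. This set is convex by Lemma~\ref{short}.
\end{proof}

The local computation in the next proof is closely related to those in \cite{HS,AG}.

\begin{Corollary}\label{manifold}
Assume that $M/G$ is a topological manifold, possibly with boundary. Then $b$ is constant on $\Delta^\circ$, so $M/G$ is a quotient of $\Delta\times X$ with identifications only over $\partial\Delta$. If also $d\ge1$ and $\Delta_\short=\partial\Delta$, then the complexity is one and $M/G$ is a sphere.
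\end{Corollary}

\begin{proof}
If $b$ is not constant on $\Delta^\circ$, then by Lemmas~\ref{semicontinuity} and~\ref{weights} some chart centred over $\Delta^\circ$ has a minimal relation $c$ with, say, $c_1>0>c_2$. The weights $\eta_j$ with $c_j\neq0$ and $j\ne2$ are independent. Extend them by further weights to a basis of the span of all the weights, and let $W$ be the hyperplane spanned by this basis without $\eta_1$. Then $\eta_1$ and $\eta_2$ lie strictly on the same side of $W$. Since $\rho(Q)$ is a vector space, some weight lies on the other side. So $W$ misses $l\ge3$ weights.

Take a small $v$ with $v_j\ne0$ exactly when $\eta_j\in W$. Near the corresponding point, $M/G$ is $\R^m\times\C^l/\Gamma$, where $\Gamma\subset(S^1)^l$ is a one dimensional closed subgroup acting with non-zero weights. The space $S^{2l-1}/\Gamma$ has the real homology of $\CP^{l-1}$. So the local homology is non-zero in the two degrees $m+3$ and $m+2l-1$, which is impossible in a manifold.

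If $\Delta_\short=\partial\Delta$, we now have $M/G\cong S^{d-1}*X$. At a point of $S^{d-1}$, the local homology in degree $d+2$ is $H_2(X;\R)\neq0$. Hence $d+2=\dim M/G=d+2k$, and Corollary~\ref{one} applies.
\end{proof}

\section{Examples}

Table~\ref{table} collects some actions that lie outside the scope of the main theorem of \cite{KT}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
$$\begin{array}{c|c|c|c|c}
 & M & G & \text{complexity} & M/G\\ \hline\hline
(1)&\mathbb P(\mathrm{Sym}^3\C^2)&\SU(2)&1&S^3\\ \hline
(2)&\mathbb P(\C^2\otimes\C^2\otimes\C^2)&\SU(2)^3&1&S^5\\ \hline
(3)&\mathbb P(\bigwedge^2\C^4)&(S^1)^3&2&S^2*\CP^2\\ \hline
(4)&\text{a quadric}&\prod_{i=1}^m\SO(n_i)&m-2&\Delta_\short*\CP^{m-2}\\ \hline
(5)&G_n(\C^{2n})&\mathrm U(n)&n(n-1)/2&D^{n^2}\\ \hline
(6)&\CP^3&S^1&2&S^5\\ \hline
(7)&\CP^4&S^1&3&\text{not a manifold}\\ \hline
\end{array}$$
\caption{Quotients for non-abelian groups and in higher complexity}\label{table}
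\end{table}

\begin{itemize}[leftmargin=1cm,itemsep=6pt]
\item[(1)] Let $\SU(2)$ act on a six dimensional $M$ with finite generic stabilizer. Then $d=k=1$. By Corollary~\ref{one}, the quotient is $S^3$, $D^3$ or $[0,1]\times\Sigma$, according as two, one or none of the endpoints of $\Delta$ are short. For binary cubics both are short: the reduced spaces are the orbit of cubes and the one-point GIT quotient.

\item[(2)] This is the space of pure states of three qubits. By \cite{SWK}, $d=3$, and the reduced spaces are two dimensional over $\Delta^\circ$ and are points over $\partial\Delta$. Corollary~\ref{one} gives $S^5$. The topology of this quotient was studied by means of explicit invariants in \cite{WGLH}.

\item[(3)] The polytope is an octahedron. The reduced spaces are toric varieties of triangles over its interior, and points over its boundary. Theorem~\ref{main}(c) recovers the result of \cite{BT}.

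\item[(4)] Let $M$ be the standard quadric in $\mathbb P(\bigoplus_{i=1}^m\C^{n_i})$, where $m\ge3$ and $n_i\ge2$. The $\SO(n_i)$ orbit of $z_i\in\C^{n_i}$ is determined by $q_i=z_i\cdot z_i$ and by the momentum coordinate $x_i$, and $|z_i|^4=x_i^2+|q_i|^2$. So $\Delta$ is given by $\sum|x_i|\le1$, with $x_i\ge0$ when $n_i>2$. The reduced space is a point if $\sum|x_i|=1$, and is $\CP^{m-2}$ otherwise. When every $n_i$ is $2$, this is an example of S\"uss \cite{Su}.

\item[(5)] Let $\mathrm U(n)$ act on the first summand of $\C^n\oplus\C^n$. The quotient is the set of Hermitian $n\times n$ matrices with spectrum in $[0,1]$, and the reduced spaces are flag manifolds. Theorem~\ref{main}(b) applies with $P=\Delta$, and $b$ takes all the values $0,\dots,n-1$.

\item[(6)] With weights $(0,0,1,1)$, the quotient is $S^2*S^2$. Here $b=2$ on $\Delta^\circ$ and $b=1$ at the endpoints. So spheres also occur in higher complexity, and the last claim of Corollary~\ref{manifold} needs its hypothesis on $\Delta_\short$. We have not classified all the actions whose quotient is a sphere.

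\item[(7)] With weights $(0,0,1,2,2)$, we have $\Delta=[0,2]$. The reduced spaces at the regular values are all homeomorphic; they are toric varieties of triangular prisms, with $b=2$. The fixed point over $1$ has weights $(-1,-1,1,1)$, so $b(1)=1$. Thus it is not enough to check the hypothesis of Theorem~\ref{main}(b) at regular values.
\end{itemize}

\appendix

\section{Reduced spaces in a chart}\label{app:git}

For rational $a$, the next proposition is the usual correspondence between symplectic and GIT quotients. For real classes on projective manifolds there is an analogous theorem of Heinzner and Migliorini \cite{HM}. The cone used in the proof is a variant of the one in symplectic implosion \cite{GJS}.

\begin{Proposition}\label{git}
In a chart, let $a\in\rho(Q)$ be non-zero, and let $O=L\cdot a$. There exist an $H_\C$ invariant Zariski open set $U\subset O\times V$, with a good quotient $Y=U\git H_\C$ that is projective over $V\git H_\C$, and a homeomorphism $Q_a\to Y$ over $V\git H_\C$. For some $\kappa$ adapted to $a$, a non-zero multiple of $c(\kappa)$ is the Chern class of a relatively ample line bundle on $Y$.
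\end{Proposition}

\begin{proof}
Write $a=\sum_{i=1}^ra_i\varpi_i$, where $a_i>0$ and the $\varpi_i$ are linearly independent dominant integral weights of $L$. Put $\mathbf a=(a_1,\dots,a_r)$. Let $E_i$ be the dual of the irreducible representation with highest weight $\varpi_i$, and let $e_i\in E_i$ be a unit vector of weight $-\varpi_i$. The orbit of $([e_1],\dots,[e_r])$ in $\prod\mathbb P(E_i)$ is the flag variety $L/L_a\cong O$. So
$$\mathcal C=\{(c_1ge_1,\dots,c_rge_r,v)\mid c_i\in\C,\ g\in L,\ v\in V\}$$
is a closed subvariety of $W=E_1\oplus\dots\oplus E_r\oplus V$. It is invariant under $H_\C$ and under the torus $(\C^*)^r$ that scales the $E_i$. Let $\Psi\colon W\to\fh^*$ be the quadratic momentum map, let $K=H\times(S^1)^r$, and let
$$\Lambda=\{(u,v)\in\mathcal C\mid\Psi(u,v)=0\text{ and }|u_i|^2=a_i\text{ for all }i\}.$$
When $|c_i|^2=a_i$, the value of $\Psi$ is $\Phi(v)-(g\cdot a)|_\fh$. Hence $\Lambda/K=Q_a$.

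Choose generators $f_j$ of $\C[W]^H$ that are homogeneous of total degree $n_j>0$ and of multidegree $m_j\in\Z^r$ in $u$. They embed $\mathcal C\git H_\C$ in affine space. For a point $z$ of this variety, let $\sigma(z)$ be the cone generated by those $m_j$ with $z_j\neq0$. Only finitely many cones occur, and they are rational. Choose a rational vector close to $\mathbf a$ in the smallest rational subspace containing $\mathbf a$, and scale it to an integral vector $\mathbf k$ with positive entries. Then $\mathbf k$ and $\mathbf a$ lie in the same cones $\sigma(z)$, and in the relative interiors of the same ones. The weight $\kappa=\sum k_i\varpi_i$ is adapted to $a$.

Let $Y=\operatorname{Proj}\bigoplus_n\C[\mathcal C]^H_{n\mathbf k}$. It is projective over $V\git H_\C$, and is the good quotient by $K_\C$ of the set of points of $\mathcal C$ whose image $z$ has $\mathbf k\in\sigma(z)$. At such points all $u_i$ are non-zero, so dividing by $(\C^*)^r$ gives an open set $U\subset O\times V$ with $Y=U\git H_\C$. The orbits in the closure of $(\C^*)^r\cdot z$ correspond to the faces of $\sigma(z)$. So the points of $Y$ correspond to the $(\C^*)^r$ orbits of those $z$ for which $\mathbf k$, or equivalently $\mathbf a$, lies in the relative interior of $\sigma(z)$. We must show that $\Lambda$ contains exactly one $K$ orbit over each of these orbits, and none over the others.

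By the Kempf--Ness theorem \cite{KN,Sch}, the points of $\Psi^{-1}(0)$ over $z$ form one $H$ orbit. They lie in the closed $H_\C$ orbit over $z$, and they are the points of least norm over $z$. Let $\nu(z)$ be their squared norm. By homogeneity, $\nu(z)$ is bounded above and below by positive multiples of $\sum|z_j|^{2/n_j}$. Fix $x$ in the closed orbit over $z$, and put
$$\psi(h,t)=|he^tx|^2-2\langle\mathbf a,t\rangle,\qquad
\varphi(t)=\min_{h\in H_\C}\psi(h,t)=\nu(e^tz)-2\langle\mathbf a,t\rangle ,$$
for $t\in\R^r$. The function $\psi$ is convex along the geodesics of $(H\backslash H_\C)\times\R^r$, so $\varphi$ is convex. Along a geodesic, $\psi$ is strictly convex unless $he^tx$ stays in one $H$ orbit. Its critical points are those with $he^tx\in\Lambda$. Thus $\Lambda$ has at most one $K$ orbit over $(\C^*)^r\cdot z$, and has one exactly when $\varphi$ attains its minimum.

Suppose that $\mathbf a=\sum c_jm_j$ with all $c_j>0$, the sum being over the $j$ with $z_j\neq0$. Then $\varphi$ depends only on the numbers $s_j=\langle m_j,t\rangle$, and it is at least $\sum(c_j'e^{2s_j/n_j}-2c_js_j)$ with $c'_j>0$. So it attains its minimum.

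Otherwise there is a $t$ with $\langle\mathbf a,t\rangle\ge0$ and with $\langle m_j,t\rangle\le0$ whenever $z_j\neq0$, at least one of these inequalities being strict. Suppose that $\varphi$ has a minimum; moving $z$, we may assume it is at $0$. The convex function $s\mapsto\varphi(st)$ is bounded above for $s\ge0$, so it is constant there. This forces $\langle\mathbf a,t\rangle=0$, so some non-zero coordinate of $e^{st}z$ tends to zero. But all the points $e^{st}z$ are images of points of $\Lambda$, so they lie in one $(S^1)^r$ orbit. This is a contradiction.

We have obtained a continuous bijection $Q_a\to Y$. Both spaces are proper over $V\git H_\C$, so it is a homeomorphism. For suitable $n$, the relatively ample bundle $\mathcal O(n)$ on $Y$ is, up to duality, the one associated with the character $n\mathbf k$ of $(S^1)^r$. The $i$th circle factor defines on $O$ the homogeneous line bundle of weight $\varpi_i$, with the same convention for each $i$. So the Chern class of $\mathcal O(n)$ is $\pm n\,c(\kappa)$.
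\end{proof}

\section{Lifting line segments}\label{app:lift}

In this appendix we prove Lemma~\ref{lift}. Let $\tau$ now be the open face of $\ft^*_+$ that contains $P^\circ$, and let $A\subset\operatorname{span}\tau$ be the vector space parallel to $P$. For $u\in TM$, let $\|u\|$ be the length of the component of $u$ orthogonal to the $G$ orbit. This is an invariant upper semicontinuous function on $TM$ and a seminorm on each tangent space. It bounds the speed in $M/G$ of a smooth curve in $M$.

\medskip\noindent\textbf{Lifting a vector.}
We claim that the walls can be chosen so that, if $\mu(p)=\lambda\in P^\circ$ lies on no wall and $w\in A$, there is a $u\in T_pM$ with
\begin{equation}\label{vector}
d\mu(u)=w\qquad\text{and}\qquad\|u\|\le C|w|\,\delta(\lambda)^{-1/2}.
\end{equation}
Cover $\mubar^{-1}(P)$ by compact subsets of finitely many charts centred over $P$. It is enough to treat one of them, centred over $\beta$. Write $p=[g,\xi,v]$, with $g\in L$ and $g\cdot\xi=a=\lambda-\beta\in A$. For $\zeta\in\fh$, let $\zeta^\perp$ be the component of $\zeta$ orthogonal to $\fl_\xi=g^{-1}\cdot\fg_\tau$. We will show that
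\begin{equation}\label{dual}
|\langle g^{-1}\cdot w,\zeta\rangle|\le C|w|\,\delta(\lambda)^{-1/2}\big(|\zeta^\perp|+|\zeta v|\big)\qquad\text{for all }\zeta\in\fh .
\end{equation}
By duality, \eqref{dual} gives $\xi_1\in\fl^*$ annihilating $\fl_\xi$ and $v_1\in V$, both of size at most $C|w|\delta(\lambda)^{-1/2}$, such that $(g^{-1}\cdot w+\xi_1)|_\fh=d\Phi_v(v_1)$. Then $(g^{-1}\cdot w+\xi_1,v_1)$ is tangent to $Z$, and $d\mu$ takes it to $w+g\cdot\xi_1$. The vector $g\cdot\xi_1$ is tangent to the coadjoint orbit of $\lambda$. Subtracting a vector tangent to $G\cdot p$ gives \eqref{vector}.

To prove \eqref{dual}, we may change the representative $(g,\xi,v)$ by an element of $H$, and so assume that $\zeta$ lies in the Lie algebra $\ft_H$ of a fixed maximal torus of $H$. Choose a basis $\varpi_i$ of $\operatorname{span}\tau$ consisting of dominant integral weights of $G$. Let $e_i$ be unit highest weight vectors in the corresponding irreducible representations. Decompose $x_i=g^{-1}e_i=\sum_\alpha x_{i\alpha}$ and $v=\sum_\eta v_\eta$ into weight vectors for $\ft_H$. Let $\alpha_i$ be the weight of a largest component of $x_i$, and define a linear map $\ell$ by $\ell(\varpi_i)=\alpha_i$. For $c=\sum c_i\varpi_i$ we have
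\begin{equation}\label{expand}
(g^{-1}\cdot c)|_{\ft_H}=\ell(c)+\sum_{i,\alpha}c_i|x_{i\alpha}|^2(\alpha-\alpha_i),\qquad
\Phi(v)|_{\ft_H}=\sum_\eta|v_\eta|^2\eta .
\end{equation}
The algebra $\fl_\xi$ preserves the line through $x_i$. So there is a real number $s_i$ such that $|x_{i\alpha}|\,|\langle\alpha,\zeta\rangle-s_i|\le C|\zeta^\perp|$ for all $\alpha$. Since $|x_{i\alpha_i}|$ is bounded below, it follows that
\begin{equation}\label{bounds}
|x_{i\alpha}|\,|\langle\alpha-\alpha_i,\zeta\rangle|\le C|\zeta^\perp|;\qquad\text{also,}\qquad|v_\eta|\,|\langle\eta,\zeta\rangle|\le|\zeta v| .
\end{equation}

Given $\varepsilon>0$, let $W\subset\ft_H^*$ be spanned by the $\alpha-\alpha_i$ with $|x_{i\alpha}|^2\ge\varepsilon$ and the $\eta$ with $|v_\eta|^2\ge\varepsilon$. The equation $(g^{-1}\cdot a)|_\fh=\Phi(v)$ and \eqref{expand} give
$$\dist(\ell(a),W)\le C\varepsilon .$$
Only finitely many pairs $(\ell,W)$ can occur. For each pair with $\ell(A)\not\subset W$, choose a wall containing the proper affine subspace $\beta+(A\cap\ell^{-1}(W))$. For such a pair, $\dist(\ell(a),W)$ is at least a positive constant times $\delta(\lambda)$. So if we take $\varepsilon$ to be a small enough constant times $\delta(\lambda)$, then $\ell(A)\subset W$. Expressing $\ell(w)$ in terms of the vectors that span $W$, and using \eqref{bounds}, we get
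$$|\langle\ell(w),\zeta\rangle|\le C|w|\,\varepsilon^{-1/2}\big(|\zeta^\perp|+|\zeta v|\big).$$
By \eqref{bounds}, the remaining terms of \eqref{expand} for $c=w$ contribute at most $C|w||\zeta^\perp|$. This proves \eqref{dual}.

\medskip\noindent\textbf{Lifting a segment.}
Let $N\subset M$ be the preimage under $\mu$ of the complement of the walls in $P^\circ$. The preimage of a small $G_\tau$ invariant neighbourhood of $\tau$ in $\fg_\tau^*$ is a submanifold, the cross-section, which contains $N$. In a chart centred at the orbit of $p\in N$, we have $L=G_\tau$, and the cross-section is $L\times_HZ$.

Fix a non-zero $w\in A$, take $u\in T_pM$ as in \eqref{vector}, and average it over $H$. Modulo the tangent space to the orbit, $u$ is then given by $(w,v_0)$, where $w|_\fh=0$ and $v_0\in V^H$. The flow
$$[g,\xi,v]\mapsto[g,\xi+tw,v+tv_0]$$
defines a $G_\tau$ invariant vector field on the cross-section near the orbit of $p$, which $d\mu$ takes to $w$. By upper semicontinuity, on a smaller neighbourhood in $N$ it satisfies the bound in \eqref{vector} with $2C$ in place of $C$.

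Patch these fields with an invariant partition of unity. Do this for each element of a basis of $A$, and extend linearly. We obtain invariant vector fields $u_w$ near $N$ in the cross-section, linear in $w$, such that $d\mu(u_w)=w$, and such that $\|u_w\|\le C|w|\delta^{-1/2}$ on $N$. Since $\mu$ is proper, the time one flow of $u_{\lambda'-\lambda}$ is defined on $\mu^{-1}(\lambda)$ whenever $[\lambda,\lambda']\subset P^\circ$ misses the walls. It descends to a homeomorphism $S_{\lambda,\lambda'}\colon M_\lambda\to M_{\lambda'}$ with the required properties. \qed

\end{document}
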